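\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[textwidth=16cm,hmarginratio=1:1]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\alph*)},leftmargin=*}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathscr O^{int}_q}
\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{On cacti and extremal vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berenstein, Greenstein and Li that the cactus group acts on integrable highest weight $U_q(\g)$-modules, where $\g$ is a symmetrizable Kac--Moody algebra. It uses neither Lusztig's symmetries nor canonical or crystal bases. The relations are reduced to the fact that an extremal vector does not depend on the reduced word defining it, which we prove by splitting the highest weight into two singular weights.
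\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the involutions by which the cactus group of a symmetrizable Kac--Moody algebra $\g$ acts on the category $\OO(\g)$. We keep the conventions of Berenstein, Greenstein and Li~\cite{BGL}, which are recalled in Section~\ref{sect:prelim}.

Fix $V\in\OO(\g)$. Each node $i$ of the Dynkin diagram $I$ gives an involution $\sigma^i$ of $V$ which reverses strings of divided powers:
\begin{equation}\label{eq:sigma i}
\sigma^i(E_i^{(k)}u)=E_i^{(l-k)}u,\qquad u\in\ker F_i\cap\ker(K_{\alpha_i}-q_i^{-l}),\quad 0\le k\le l.
\end{equation}
To pass to higher rank, let $\mathscr J$ be the set of all $J\subset I$ whose Weyl group $W_J$ is finite. The longest element $w_\circ^J$ of $W_J$ defines an involution ${}^\star$ of $J$ by $\alpha_{j^\star}=-w_\circ^J\alpha_j$. Put $V_+^J=\bigcap_{j\in J}\ker E_j$. For $v\in V_+^J$ of weight $\lambda$ and a reduced word $(i_1,\dots,i_r)$ for $w_\circ^J$, set
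\begin{equation}\label{eq:vJ}
v^J=F_{i_1}^{(a_1)}\cdots F_{i_r}^{(a_r)}v,\qquad a_k=(s_{i_{k+1}}\cdots s_{i_r}\lambda)(\alpha_{i_k}^\vee),
\end{equation}
and extend $v\mapsto v^J$ to $V_+^J$ by linearity.

\begin{proposition}[{\cite[Proposition~1.4]{BGL}}]\label{prop:exist}
Let $V\in\OO(\g)$ and $J\in\mathscr J$. The vector $v^J$ is independent of the reduced word and is killed by the $F_j$, $j\in J$. There is exactly one linear operator $\sigma^J$ on $V$ such that
\begin{enumerate}
\item $\sigma^Jv=v^J$ for $v\in V_+^J$;
\item $\sigma^JF_j=E_{j^\star}\sigma^J$ and $\sigma^JE_j=F_{j^\star}\sigma^J$ for $j\in J$.
\end{enumerate}
It is invertible and commutes with morphisms in $\OO(\g)$.
\end{proposition}

Our purpose is to give an elementary proof of this proposition and of the main theorem of~\cite{BGL}, which reads as follows.

\begin{theorem}[{\cite[Theorem~1.5]{BGL}}]\label{thm:main}
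The following hold on every $V\in\OO(\g)$ for every $J\in\mathscr J$.
\begin{enumerate}
\item\label{main.a} $\sigma^J\sigma^J=\id_V$.
\item\label{main.b} If $J=J'\sqcup J''$ and $s_{j'}s_{j''}=s_{j''}s_{j'}$ for all $j'\in J'$, $j''\in J''$, then $\sigma^J=\sigma^{J'}\sigma^{J''}=\sigma^{J''}\sigma^{J'}$.
\item\label{main.c} If $K\subset J$ then $\sigma^J\sigma^K=\sigma^{K^\star}\sigma^J$, where ${}^\star$ is the involution of $J$.
\end{enumerate}
\end{theorem}

These are the defining relations of the cactus group of $W$ (see~\cite{Los,BGL}), so that this group acts on the category $\OO(\g)$.

Both statements are proved in Section~\ref{sect:main}. The point is that on $V_+^J$ one has $\sigma^J=\sigma^{i_1}\cdots\sigma^{i_r}$ for \emph{every} reduced word for $w_\circ^J$. Granted this, \ref{main.b} follows by concatenating two words, while \ref{main.a} and \ref{main.c} follow together by reading one word backwards. Independence of the word (Proposition~\ref{prop:indep}) is a statement in rank two. There it is trivial for a highest weight on a wall, and it is preserved by tensor products.

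The proof in~\cite[Section~4]{BGL} obtains $\sigma^J$ by rescaling Lusztig's symmetry $T_{w_\circ^J}$ on each weight space of each isotypical component, and then compares the resulting signs and powers of~$q$. It relies on the braid group actions on modules and on $U_q(\g)$, on a formula for $T_{w_\circ}(E_i)$, and on the quantum Verma identities~\cite[Proposition~39.3.7]{Lus}. We assume none of these. From representation theory we use only the decomposition into simple highest weight modules, the formulae for $U_q(\mathfrak{sl}_2)$-modules, and the comultiplication.

Several ingredients come from earlier work. The involution $\sigma^I$ originates in~\cite{BZ} for $\mathfrak{gl}_n$. Its construction by twisting a simple module is that of Henriques and Kamnitzer~\cite[\S2.4]{HK}, who fix its sign by means of the canonical basis. Kamnitzer and Tingley~\cite[\S\S5--6]{KT} normalize it by~\eqref{eq:vJ} and prove \ref{main.a} by reversing a reduced word, having deduced independence of the word from the braid group action. Our proof of \ref{main.a} and \ref{main.c} extends their reversal argument. The crystal analogue of Theorem~\ref{thm:main}, in which there are no scalars to control, is~\cite[Theorem~5.19]{HKRW}; see~\cite{HLLY} for a categorical approach to it.

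Proposition~\ref{prop:indep} is itself a known consequence of the Verma identities, another proof of which is in~\cite[\S2.7]{EV}. The action of the $\sigma^i$ on extremal vectors is derived from those identities in~\cite[\S3.3]{BGL}. The two halves of our direct argument are also familiar. Multiplicativity of extremal vectors appears, for instance, in~\cite[\S6.3]{BGL}, and the remark that a braid relation is automatic at a singular weight is used for paths by Littelmann~\cite[\S8]{Lit}. We know no reference for their combination.

The same multiplicativity gives a quick proof of another result of~\cite{BGL}, obtained there from the quantum twist of Kimura and Oya~\cite{KO}.

\begin{corollary}[{\cite[Theorem~1.11]{BGL}}]\label{cor:anti}
If $I\in\mathscr J$, then $\sigma^I$ is an algebra anti-involution of the Gelfand--Kirillov model $\mathcal C_q(\g)=\bigoplus_{\lambda\in P^+}V_\lambda$.
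\end{corollary}

This is shown in \S\ref{subs:GK} and is not needed for Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Cartan data and Weyl group}\label{subs:W}
Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$. The weight lattice $P$ contains linearly independent simple roots $\alpha_i$ and fundamental weights $\omega_i$, with $\alpha_j(\alpha_i^\vee)=a_{ij}$ and $\omega_j(\alpha_i^\vee)=\delta_{ij}$. It carries a non-degenerate symmetric form with values in $\frac1d\ZZ$, such that $(\alpha_i,\alpha_i)\in2\ZZ_{>0}$ and $\lambda(\alpha_i^\vee)=2(\lambda,\alpha_i)/(\alpha_i,\alpha_i)\in\ZZ$. The Weyl group $W$ is generated by the reflections $s_i\lambda=\lambda-\lambda(\alpha_i^\vee)\alpha_i$ and preserves the form. For $J\subset I$ put
\[
W_J=\langle s_j:j\in J\rangle,\qquad P_J^+=\{\lambda\in P:\lambda(\alpha_j^\vee)\ge0\text{ for all }j\in J\},\qquad P^+=P^+_I.
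\]

For a word $\ii=(i_1,\dots,i_r)$ write $s_\ii=s_{i_1}\cdots s_{i_r}$, and let $R(w)$ be the set of reduced words for~$w$. Recall that the root $w^{-1}\alpha_j$ is positive if $\ell(s_jw)>\ell(w)$ and negative otherwise. By the Matsumoto--Tits theorem~\cite[Theorem~3.3.1]{BB}, any two elements of $R(w)$ are connected by braid moves. Such a move replaces an alternating segment $(\dots,i,j)$, whose length is the order of $s_is_j$, by the segment $(\dots,j,i)$ of the same length.

Let $J\in\mathscr J$. As $w_\circ^J$ is an involution, $R(w_\circ^J)$ is stable under reversal of words. Conjugation by $w_\circ^J$ sends $s_j$ to $s_{j^\star}$ and so preserves length in $W_J$. Thus for $K\subset J$
\begin{equation}\label{eq:conj}
w_\circ^{K^\star}w_\circ^Jw_\circ^K=w_\circ^J,\qquad R(w_\circ^K)^\star=R(w_\circ^{K^\star}),
\end{equation}
where the involution ${}^\star$ of $J$ is applied to words letter by letter.

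\subsection{Quantum groups}
The ground field $\kk$ has characteristic zero and contains an element $q^{1/2d}$ transcendental over $\mathbb Q$. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$ and $(n)_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$. For $X\in\{E,F\}$ write $X_i^{(n)}=X_i^n/\big((1)_i\cdots(n)_i\big)$. Given $J\subset I$, the algebra $U_q(\g^J)$ has generators $E_j,F_j$ ($j\in J$) and $K_\mu$ ($\mu\in\frac12P$), and relations
\begin{gather*}
K_0=1,\quad K_\mu K_\nu=K_{\mu+\nu},\quad K_\mu E_j=q^{(\mu,\alpha_j)}E_jK_\mu,\quad K_\mu F_j=q^{-(\mu,\alpha_j)}F_jK_\mu,\\
[E_i,F_j]=\delta_{ij}\frac{K_{\alpha_i}-K_{-\alpha_i}}{q_i-q_i^{-1}},\qquad
\sum_{r+s=1-a_{ij}}(-1)^rX_i^{(r)}X_jX_i^{(s)}=0\quad(i\ne j).
\end{gather*}
We have $U_q(\g)=U_q(\g^I)$. The comultiplication is given by $\Delta(K_\mu)=K_\mu\otimes K_\mu$ and $\Delta(X_i)=X_i\otimes K_{\alpha_i/2}+K_{-\alpha_i/2}\otimes X_i$. The $q$-binomial theorem yields
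\begin{equation}\label{eq:Delta}
\Delta(F_i^{(n)})=\sum_{r+s=n}F_i^{(r)}K_{-s\alpha_i/2}\otimes F_i^{(s)}K_{r\alpha_i/2}.
\end{equation}

If $J\in\mathscr J$, then $(\alpha_{i^\star},\alpha_{j^\star})=(\alpha_i,\alpha_j)$ for $i,j\in J$. Hence $q_{j^\star}=q_j$, and the substitution
\[
\theta_J:\quad E_j\mapsto F_{j^\star},\quad F_j\mapsto E_{j^\star},\quad K_\mu\mapsto K_{w_\circ^J\mu}
\]
respects the relations. It is an involutive automorphism of $U_q(\g^J)$.

\subsection{Integrable modules}
A $U_q(\g^J)$-module $V$ lies in $\OO(\g^J)$ if it is the sum of its weight spaces $V(\beta)$, $\beta\in P$, on which $K_\mu$ acts by $q^{(\mu,\beta)}$, the $F_j$ are locally nilpotent, and each vector is killed by all sufficiently long monomials in the $E_j$. These conditions are preserved by tensor products and by restriction to a subset of $J$. A \emph{$J$-highest vector} is a non-zero weight vector in $V_+^J$.

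We use two textbook facts about $V\in\OO(\g^J)$; see~\cite[Chapter~6]{Lus} and~\cite[Chapters~2 and~5]{Jan}.

\begin{enumerate}[label={\rm(M\arabic*)}]
\item\label{M1} $V$ is a direct sum of simple modules. The simple objects are the highest weight modules $V_\lambda^J$, $\lambda\in P_J^+$, which are finite dimensional if $J\in\mathscr J$. Each has a $J$-highest vector $v_\lambda$ of weight $\lambda$, has no other $J$-highest vector up to a scalar, and is spanned by the $F_{j_1}\cdots F_{j_r}v_\lambda$. For any $J$-highest $v\in V(\lambda)$ we have $\lambda\in P_J^+$, and there is an embedding $V_\lambda^J\to V$ with $v_\lambda\mapsto v$.

\item\label{M2} For $i\in J$, call a sequence $(z_0,\dots,z_l)$ in $V$ an \emph{$i$-string} if
\begin{equation}\label{eq:string}
F_iz_k=(k+1)_i\,z_{k+1},\qquad E_iz_k=(l-k+1)_i\,z_{k-1},\qquad 0\le k\le l,
\end{equation}
where $z_{-1}=z_{l+1}=0$. If $u\in V(\beta)$ is $\{i\}$-highest and $l=\beta(\alpha_i^\vee)$, then $(F_i^{(k)}u)_{0\le k\le l}$ is an $i$-string. The module $V$ has a basis made up of such strings.
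\end{enumerate}

By \ref{M1}, $V$ is spanned by the vectors $F_{j_1}\cdots F_{j_r}v$ with $v\in V_+^J$. This gives the following principle.

\begin{lemma}\label{lem:rigid}
Let $V\in\OO(\g^J)$ and let $Y_j$, $j\in J$, be operators on a vector space $V'$. A linear map $\phi:V\to V'$ satisfying $\phi F_j=Y_j\phi$ for all $j\in J$ is determined by its restriction to $V_+^J$.\qed
\end{lemma}

\section{Properties of \texorpdfstring{$\sigma^i$}{sigma i} and extremal vectors}\label{sect:extremal}

In this section $J\subset I$ is arbitrary, all modules lie in $\OO(\g^J)$, and all words have letters in~$J$.

\subsection{Reversing strings}
The operator which reverses the strings of a basis as in \ref{M2} satisfies~\eqref{eq:sigma i}, so it is $\sigma^i$. In fact $\sigma^iz_k=z_{l-k}$ for every $i$-string. Indeed, \eqref{eq:string} gives $z_{l-k}=E_i^{(k)}z_l$, $F_iz_l=0$ and $[E_i,F_i]z_l=(-l)_iz_l$. The last equality forces $K_{\alpha_i}z_l=q_i^{-l}z_l$, so~\eqref{eq:sigma i} applies. From \ref{M2} we now read off that $\sigma^iV(\beta)=V(s_i\beta)$ and that, for $u\in V(\beta)$,
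\begin{alignat}{2}
\sigma^iu&=F_i^{(\beta(\alpha_i^\vee))}u&\qquad&\text{if $u$ is $\{i\}$-highest},\label{eq:top}\\
\sigma^iu&=u&&\text{if }s_i\beta=\beta.\label{eq:middle}
\end{alignat}

\begin{lemma}\label{lem:transport}
Let $i,j\in J$ with $q_i=q_j$, and let $\phi:V\to V'$ be a linear map such that $(\phi E_i,\phi F_i)$ equals either $(E_j\phi,F_j\phi)$ or $(F_j\phi,E_j\phi)$. Then $\phi\sigma^i=\sigma^j\phi$.
\end{lemma}

\begin{proof}
By~\eqref{eq:string}, $\phi$ takes an $i$-string $(z_0,\dots,z_l)$ to a $j$-string in the first case, and to a $j$-string written backwards in the second. In both cases $\sigma^j\phi z_k=\phi z_{l-k}=\phi\sigma^iz_k$.
\end{proof}

In particular, the $\sigma^i$ commute with morphisms and preserve submodules.

\subsection{Extremal vectors}
For a word $\ii=(i_1,\dots,i_r)$ put $\sigma^\ii=\sigma^{i_1}\cdots\sigma^{i_r}$. Reversing $\ii$ inverts this operator.

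\begin{lemma}\label{lem:extremal}
Let $v$ be $J$-highest, $\ii\in R(w)$ and $j\in J$. Then $\sigma^\ii v$ is killed by $E_j$ if $\ell(s_jw)>\ell(w)$, and by $F_j$ otherwise.
\end{lemma}

\begin{proof}
Let $\lambda$ be the weight of $v$. The vector $E_j\sigma^\ii v$ in the first case, and $F_j\sigma^\ii v$ in the second, lies in $L=U_q(\g^J)v$ and has weight $w(\lambda+\gamma)$, where $\gamma=\pm w^{-1}\alpha_j$ is a positive root. But $L(w(\lambda+\gamma))=\sigma^\ii L(\lambda+\gamma)=0$.
\end{proof}

\begin{lemma}\label{lem:tensor}
If $v\in V$ and $v'\in V'$ are $J$-highest and $\ii$ is reduced, then $\sigma^\ii(v\otimes v')=\sigma^\ii v\otimes\sigma^\ii v'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:extremal} and induction on the length of $\ii$, it is enough to show that $\sigma^i(x\otimes y)=\sigma^ix\otimes\sigma^iy$ when $x$ and $y$, and hence $x\otimes y$, are $\{i\}$-highest. Let $a$ and $b$ be the values of the weights of $x$ and $y$ on $\alpha_i^\vee$. Apply~\eqref{eq:Delta} with $n=a+b$ to $x\otimes y$. The terms with $r>a$ or $s>b$ vanish, which leaves
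\[
F_i^{(a+b)}(x\otimes y)=q_i^{-ab/2}F_i^{(a)}x\otimes q_i^{ab/2}F_i^{(b)}y.
\]
By~\eqref{eq:top} this is the required identity.
\end{proof}

\begin{proposition}\label{prop:indep}
If $v$ is $J$-highest, $w\in W_J$ and $\ii,\ii'\in R(w)$, then $\sigma^\ii v=\sigma^{\ii'}v$.
\end{proposition}

\begin{proof}
We may suppose that the words differ by one braid move, say $\ii=\mathbf{a\,c\,b}$ and $\ii'=\mathbf a\,\mathbf c'\,\mathbf b$ with $\mathbf c=(\dots,i,j)$ and $\mathbf c'=(\dots,j,i)$. Both $i\mathbf b$ and $j\mathbf b$ are reduced, so $\sigma^{\mathbf b}v$ is $\{i,j\}$-highest by Lemma~\ref{lem:extremal}. It therefore suffices to take $J=\{i,j\}$ and to prove
\begin{equation}\label{eq:rank two}
\sigma^{\mathbf c}v=\sigma^{\mathbf c'}v
\end{equation}
for every $J$-highest vector $v$. Let $\lambda$ be its weight.

Suppose first that $s_j\lambda=\lambda$. Write $\mathbf c=\mathbf d\,j$; then $\mathbf c'=k\,\mathbf d$ for some $k\in\{i,j\}$. Since $s_ks_{\mathbf d}=s_{\mathbf d}s_j$, the reflection $s_k$ fixes the weight $s_{\mathbf d}\lambda$ of $\sigma^{\mathbf d}v$. Using~\eqref{eq:middle} twice we get
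\[
\sigma^{\mathbf d}\sigma^jv=\sigma^{\mathbf d}v=\sigma^k\sigma^{\mathbf d}v,
\]
which is~\eqref{eq:rank two}. The case $s_i\lambda=\lambda$ is symmetric.

In general, put $\mu=\lambda(\alpha_i^\vee)\omega_i$ and $\nu=\lambda-\mu$. Then $\mu,\nu\in P_J^+$, $s_j\mu=\mu$ and $s_i\nu=\nu$. Thus~\eqref{eq:rank two} holds for $v_\mu\in V_\mu^J$ and $v_\nu\in V_\nu^J$, and by Lemma~\ref{lem:tensor} it holds for $v_\mu\otimes v_\nu$. This is a $J$-highest vector of weight $\lambda$, so by \ref{M1} there is a morphism from the submodule it generates to $V$ taking it to $v$. Hence~\eqref{eq:rank two} holds for $v$.
\end{proof}

\section{Parabolic involutions and proof of Theorem~\ref{thm:main}}\label{sect:main}

\subsection{Proof of Proposition~\ref{prop:exist}}\label{subs:exist}
Let $\ii\in R(w_\circ^J)$. By Lemma~\ref{lem:extremal} and~\eqref{eq:top}, the vector~\eqref{eq:vJ} equals $\sigma^\ii v$. It is independent of $\ii$ by Proposition~\ref{prop:indep}, and is killed by the $F_j$, $j\in J$, by Lemma~\ref{lem:extremal}. Condition (a) now reads
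\begin{equation}\label{eq:key}
\sigma^Jv=\sigma^\ii v\qquad\text{for all }v\in V_+^J\text{ and all }\ii\in R(w_\circ^J).
\end{equation}

Decompose $V$ into simple $U_q(\g^J)$-modules. Let $L$ be a summand, with $J$-highest vector $v$ of weight $\lambda$. The vector $v^J=\sigma^\ii v\in L$ is non-zero of weight $w_\circ^J\lambda$. If we twist the action on $L$ by $\theta_J$, we obtain a finite dimensional simple module in which $v^J$ is $J$-highest of weight $\lambda$. By \ref{M1} there is a linear bijection $\sigma^J:L\to L$ such that $\sigma^Jv=v^J$ and
\begin{equation}\label{eq:twist}
\sigma^Jx=\theta_J(x)\sigma^J,\qquad x\in U_q(\g^J).
\end{equation}
The direct sum of these bijections satisfies (b). It satisfies~\eqref{eq:key} because the $J$-highest vectors of the summands span $V_+^J$. Uniqueness follows from Lemma~\ref{lem:rigid}.

Finally, we have the following for any linear map $f:V\to V'$, and in particular for any morphism:
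\begin{equation}\label{eq:natural}
\text{if $f$ commutes with $E_j$ and $F_j$ for all $j\in J$, then $f\sigma^J=\sigma^Jf$.}
\end{equation}
Indeed, $f\sigma^J$ and $\sigma^Jf$ agree on $V_+^J$ by~\eqref{eq:key} and Lemma~\ref{lem:transport}, and Lemma~\ref{lem:rigid} applies with $Y_j=E_{j^\star}$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Parts \ref{main.a} and \ref{main.c} both follow from the identity
\begin{equation}\label{eq:one}
\sigma^{K^\star}\sigma^J\sigma^K=\sigma^J,\qquad K\subset J.
\end{equation}
For $K=J$ it gives \ref{main.a}, since $\sigma^J$ is invertible. Multiplying it on the left by the involution $\sigma^{K^\star}$ then gives \ref{main.c}.

Let $\phi$ be the left hand side of~\eqref{eq:one} and let $k\in K$. Three applications of Proposition~\ref{prop:exist}(b) give $\phi F_k=E_{k'}\phi$, where $\alpha_{k'}=-w_\circ^{K^\star}w_\circ^Jw_\circ^K\alpha_k$. By~\eqref{eq:conj}, $k'=k^\star$. So by Lemma~\ref{lem:rigid} it suffices to check~\eqref{eq:one} on a vector $v\in V_+^K$. Choose $\mathbf k\in R(w_\circ^K)$. By~\eqref{eq:key} and Lemma~\ref{lem:transport},
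\[
u:=\sigma^J\sigma^Kv=\sigma^J\sigma^{\mathbf k}v=\sigma^{\mathbf k^\star}\sigma^Jv.
\]
We have $u\in V_+^{K^\star}$, because $E_{k^\star}u=\sigma^JF_kv^K=0$ for $k\in K$. We may therefore compute $\sigma^{K^\star}u$ by~\eqref{eq:key}, using the reverse of the word $\mathbf k^\star\in R(w_\circ^{K^\star})$:
\[
\phi v=\sigma^{K^\star}u=(\sigma^{\mathbf k^\star})^{-1}u=\sigma^Jv.
\]
This proves~\eqref{eq:one}.

In part \ref{main.b} we have $a_{j'j''}=0$ for $j'\in J'$, $j''\in J''$, so the generators $E_j,F_j$ with $j\in J'$ commute with those with $j\in J''$. By~\eqref{eq:natural} the former commute with $\sigma^{J''}$ and the latter with $\sigma^{J'}$. Also $W_J=W_{J'}\times W_{J''}$, so the involution ${}^\star$ of $J$ restricts to those of $J'$ and $J''$. Hence
\[
\sigma^{J'}\sigma^{J''}F_j=E_{j^\star}\sigma^{J'}\sigma^{J''},\qquad j\in J.
\]
Take $v\in V_+^J$, $\ii'\in R(w_\circ^{J'})$ and $\ii''\in R(w_\circ^{J''})$. Then $\sigma^{J''}v\in V_+^{J'}$ and $\ii'\ii''\in R(w_\circ^J)$, so~\eqref{eq:key} gives
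\[
\sigma^{J'}\sigma^{J''}v=\sigma^{\ii'}\sigma^{\ii''}v=\sigma^Jv.
\]
By Lemma~\ref{lem:rigid}, $\sigma^{J'}\sigma^{J''}=\sigma^J$. Exchanging $J'$ and $J''$ completes the proof.\qed

\subsection{Gelfand--Kirillov model and proof of Corollary~\ref{cor:anti}}\label{subs:GK}
Write $\sigma=\sigma^I$, $\theta=\theta_I$ and $V_\lambda=V_\lambda^I$. The product in $\mathcal C_q(\g)$ is given by morphisms $V_\lambda\otimes V_\mu\to V_{\lambda+\mu}$ with $v_\lambda\otimes v_\mu\mapsto v_{\lambda+\mu}$. Such a morphism is unique, since $V_{\lambda+\mu}$ occurs only once in $V_\lambda\otimes V_\mu$.

One checks on generators that $\Delta\circ\theta=(\theta\otimes\theta)\circ\Delta^{op}$ (cf.~\cite[\S2.4]{HK}). Together with~\eqref{eq:twist} this shows that
\[
x\otimes y\mapsto\sigma\big(\sigma(y)\sigma(x)\big)
\]
is a morphism $V_\lambda\otimes V_\mu\to V_{\lambda+\mu}$. By~\eqref{eq:key} and Lemma~\ref{lem:tensor} we have $\sigma(v_\mu)\sigma(v_\lambda)=\sigma(v_{\lambda+\mu})$. As $\sigma^2=\id$, our morphism sends $v_\lambda\otimes v_\mu$ to $v_{\lambda+\mu}$, and so it is the product. Thus $\sigma(xy)=\sigma(y)\sigma(x)$.\qed

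\begin{thebibliography}{HKRW}

\bibitem[BGL]{BGL} A.~Berenstein, J.~Greenstein and J.-R.~Li, \emph{On cacti and crystals}, arXiv:1803.11330.

\bibitem[BZ]{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Canonical bases for the quantum group of type $A_r$ and piecewise-linear combinatorics}, Duke Math. J. \textbf{82} (1996).

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Grad. Texts in Math. 231, Springer, 2005.

\bibitem[EV]{EV} P.~Etingof and A.~Varchenko, \emph{Dynamical Weyl groups and applications}, Adv. Math. \textbf{167} (2002); arXiv:math/0011001.

\bibitem[HKRW]{HKRW} I.~Halacheva, J.~Kamnitzer, L.~Rybnikov and A.~Weekes, \emph{Crystals and monodromy of Bethe vectors}, Duke Math. J. \textbf{169} (2020); arXiv:1708.05105.

\bibitem[HLLY]{HLLY} I.~Halacheva, A.~Licata, I.~Losev and O.~Yacobi, \emph{Categorical braid group actions and cactus groups}, arXiv:2101.05931.

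\bibitem[HK]{HK} A.~Henriques and J.~Kamnitzer, \emph{Crystals and coboundary categories}, Duke Math. J. \textbf{132} (2006), 191--216; arXiv:math/0406478.

\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Lectures on quantum groups}, Grad. Stud. Math. 6, Amer. Math. Soc., 1996.

\bibitem[KT]{KT} J.~Kamnitzer and P.~Tingley, \emph{The crystal commutor and Drinfeld's unitarized $R$-matrix}, J. Algebraic Combin. \textbf{29} (2009); arXiv:0707.2248.

\bibitem[KO]{KO} Y.~Kimura and H.~Oya, \emph{Twist automorphisms on quantum unipotent cells and dual canonical bases}, Int. Math. Res. Not. IMRN (2021).

\bibitem[Lit]{Lit} P.~Littelmann, \emph{Paths and root operators in representation theory}, Ann. of Math. (2) \textbf{142} (1995), 499--525.

\bibitem[Los]{Los} I.~Losev, \emph{Cacti and cells}, J. Eur. Math. Soc. \textbf{21} (2019), 1729--1750.

\bibitem[Lus]{Lus} G.~Lusztig, \emph{Introduction to quantum groups}, Progr. Math. 110, Birkh\"auser, 1993.

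\end{thebibliography}

\end{document}
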